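\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmS}{Shparlinski's theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fB}{\mathfrak B}

\begin{document}

\title[A one-page proof of Shparlinski's bound]{A one-page proof of Shparlinski's bound for generalised Markoff--Hurwitz and Dwork hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using Burgess-type estimates for mixed character sums, Shparlinski obtained the bound $O(h^{n-4+\varepsilon})$, for $n\ge 225\varepsilon^{-2}+6$ and odd $k_i$, on the number of solutions of
$f_1(x_1)+\dots+f_n(x_n)=ax_1^{k_1}\cdots x_n^{k_n}$
in nonzero integers from an arbitrary cube of side $h$. We give a one-page proof that uses only unique factorisation and the divisor bound. It yields the stronger estimate $O(h^{n-\lfloor n/3\rfloor+\varepsilon})$, for all positive $k_i$ and arbitrary functions $f_i$.
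\end{abstract}

\maketitle

\section{Introduction}

Let $k_1,\dots,k_n$ be positive integers and let $a\ne0$. We count integer solutions of
\begin{equation}\label{eq:main}
f_1(x_1)+\dots+f_n(x_n)=a\,x_1^{k_1}\cdots x_n^{k_n}
\end{equation}
in a cube
\[
\fB=[u_1+1,u_1+h]\times\dots\times[u_n+1,u_n+h],
\]
where $u_1,\dots,u_n$ and $h\ge1$ are integers. Let $N(\fB)$ be the number of all solutions in $\fB$, and $N^*(\fB)$ the number of those with $x_1\cdots x_n\neq0$. When all $k_i=1$, the choice $f_i=X^2$ gives the Markoff--Hurwitz hypersurface, and $f_i=X^n$ gives the Dwork hypersurface.

\subsection{Known results}

The main theorem of \cite{S} is the following.

\begin{thmS}
Let $a$ be a nonzero integer and let the $k_i$ be odd. Let $f_1,\dots,f_n\in\Z[X]$, with at least two of them nonconstant. If $\varepsilon>0$ is sufficiently small and $n\ge225\varepsilon^{-2}+6$, then, uniformly in $u_1,\dots,u_n$,
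\[
N^*(\fB)\ll h^{n-4+\varepsilon}.
\]
\end{thmS}

The condition $x_1\cdots x_n\ne0$ is not written in \cite{S}, but it is implicit in the proof and the statement is false without it; see \S\ref{sec:reading}.

The proof in \cite{S} reduces \eqref{eq:main} modulo a carefully chosen prime and expands the count in additive and multiplicative characters. Besides Gauss sums and primes in progressions, it needs two substantial results. One is the Burgess-type bound of Heath-Brown and Pierce \cite{HBP} for mixed character sums. The other is an estimate of Bourgain, Garaev, Konyagin and Shparlinski \cite{BGKS} for multiplicative congruences modulo almost all primes.

The strongest later results that I know are due to Chang and Shparlinski \cite{CS}; I quote Theorems 1--3 of the arXiv version. For odd $k_i$, polynomials $f_i\in\Z[X]$ and a fixed integer $r\ge1$, they prove:
\begin{enumerate}
\item[(A)] $N^*(\fB)\ll h^{n-4r/9}$ if all $\deg f_i\le d$, all $|u_i|\le\exp(C(r)h^{4/9})$, and $n>(d+1)(d+2)2^r\max\{2r,3r-9/2\}+2$;
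\item[(B)] $N^*(\fB)\ll h^{n-r/3}$ if all $\deg f_i\ge r$, all $|u_i|\le\exp(Ch^{1/3})$, and $n>2r^3+1$.
\end{enumerate}
Here $C(r)$ and $C$ are suitable constants. Both proofs again rest on mixed character sums, now to square-free and prime-power moduli. Using a factorisation bound of Chang \cite{C}, they also treat a special case:
\begin{enumerate}
\item[(C)] $N^*(\fB)\ll h^{d(d+1)/2+o(1)}$ if all $f_i=X^d$ and $u_1=\dots=u_n$.
\end{enumerate}

\subsection{What is new}

\begin{thm}\label{thm:main}
Let $n\ge3$, let $k_1,\dots,k_n$ be positive integers with sum $K$, let $a\neq0$, and let $f_1,\dots,f_n\colon\Z\to\mathbb C$ be arbitrary functions. For every $\varepsilon>0$ and every cube $\fB$,
\[
N^*(\fB)\ll h^{\,n-\lfloor n/3\rfloor+\varepsilon},
\]
where the implied constant depends only on $K$ and $\varepsilon$.
\end{thm}

In particular, $N^*(\fB)\ll h^{n-4+\varepsilon}$ for every $\varepsilon>0$ as soon as $n\ge12$. This contains Shparlinski's theorem, whose hypothesis forces $n\ge231$ when $\varepsilon\le1$. Theorem~\ref{thm:main} also contains (A) and (B), since their hypotheses force $n\ge3r$, and it removes their restrictions on parity, degrees and the position of the cube. It does not contain (C), which is stronger in its special case when $n$ is large compared with $d^2$.

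The whole proof is in \S\ref{sec:proof}. Apart from unique factorisation, it uses only the elementary divisor bound: for each $\delta>0$, a nonzero integer $M$ has $O_\delta(|M|^\delta)$ divisors \cite[Theorem~315]{HW}.

The idea is to split the variables into two blocks and to subtract two solutions that agree on the second block. The functions $f_i$ of that block cancel. What remains prescribes the value of a monomial, and a monomial takes each value only $O(h^\varepsilon)$ times.

Both ingredients have precedents. The subtraction is the fact that two nonparallel lines meet in one point, counted in the manner of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST}. Point--line incidences were brought into sum--product problems by Elekes \cite{E}. The statement of Lemma~\ref{lem:mon} also follows from Chang's more general work on factorisation in generalised arithmetic progressions \cite{C}. We prove it directly, by a dichotomy of the kind used by Cilleruelo and Garaev \cite{CG} for two factors. The new point is that these two facts suffice for \eqref{eq:main}.

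\subsection{Two points about the printed statement}\label{sec:reading}

First, zero coordinates must be excluded. Take $n\ge3$, $f_1=X$, $f_2=-X$, all other $f_i=0$, and $\fB=[0,h-1]^n$. All $h^{n-2}$ integer points of $\fB$ with $x_1=x_2$ and $x_n=0$ solve \eqref{eq:main}. So the hypotheses of \cite{S} do not imply $N(\fB)\ll h^{n-4+\varepsilon}$. The character sums in \cite{S} do not see such points, because $\chi(0)=0$ there for every character $\chi$, and the sequel \cite{CS} states its results for $N^*(\fB)$. An appendix, independent of the main proof, shows that for the Markoff--Hurwitz and Dwork hypersurfaces themselves the bound does hold for $N(\fB)$.

Second, the display in \cite[Theorem~4]{S} has on its left the number of solutions modulo $p$, although the statement introduces no prime $p$. The abstract, introduction and proof of \cite{S} show that the number of integer solutions is meant. Reading the statement as ``for some prime $p$'' changes nothing, since in a given cube the equation and the congruence have the same solutions for all large $p$. We neither use nor reprove the auxiliary estimate for a prime $p\asymp h^{4-\varepsilon}$ that occurs inside that proof.

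\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Put $I_i=\{u_i+1,\dots,u_i+h\}\setminus\{0\}$. In this section $x_i$ always ranges over $I_i$, and implied constants depend only on $K$ and $\varepsilon$. Note that $n\le K$.

\begin{lem}\label{lem:mon}
For every nonempty $J\subseteq\{1,\dots,n\}$ and every number $M$, the equation $\prod_{i\in J}x_i^{k_i}=M$ has $O(h^\varepsilon)$ solutions $(x_i)_{i\in J}$.
\end{lem}

\begin{proof}
We may assume that there is a solution, so that $M$ is a nonzero integer. Let $U$ be the largest absolute value of an element of $\bigcup_{i\in J}I_i$, and choose $j\in J$ such that it is attained in $I_j$. Then $|M|\le U^K$, and every $d\in I_j$ satisfies $U\le|d|+h-1\le h|d|$.

We claim that $M$ has $O(h^\varepsilon)$ divisors in $I_j$. This is clear if it has at most $K$ of them. Otherwise take distinct divisors $d_0,\dots,d_K\in I_j$. Then
\[
d_0d_1\cdots d_K\quad\text{divides}\quad M\prod_{0\le r<t\le K}(d_r-d_t).
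\]
Indeed, given a prime $p$, renumber so that $d_0$ contains the highest power of $p$. That power divides $M$, and for each $t\ge1$ the power of $p$ in $d_t$ divides $d_0-d_t$. Comparing absolute values, we obtain
\[
(U/h)^{K+1}\le U^K h^{K(K+1)/2},
\qquad\text{that is,}\qquad
U\le h^{(K+1)(K+2)/2}.
\]
Hence $|M|\le h^{K(K+1)(K+2)/2}$, and the divisor bound proves the claim.

Thus $x_j$ has $O(h^\varepsilon)$ possible values. Fix one, divide the equation by $x_j^{k_j}$, and repeat with $J\setminus\{j\}$. This gives $O(h^{n\varepsilon})$ solutions in all. Finally, replace $\varepsilon$ by $\varepsilon/n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $s=\lfloor n/3\rfloor$, $y=(x_1,\dots,x_s)$ and $z=(x_{s+1},\dots,x_n)$. Equation \eqref{eq:main} takes the form
\[
F(y)+G(z)=a\,P(y)\,Q(z),
\qquad P(y)=\prod_{i\le s}x_i^{k_i},\quad Q(z)=\prod_{i>s}x_i^{k_i}.
\]
By Lemma~\ref{lem:mon}, there is $D\ll h^\varepsilon$ such that each of $P$ and $Q$ takes every value at most $D$ times. Call a solution $(y,z)$ \emph{paired} if there is a solution $(y',z)$ with $P(y')\ne P(y)$.

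For a given $z$, all unpaired solutions $(y,z)$ have the same value of $P(y)$. So there are at most $Dh^{n-s}$ unpaired solutions.

If $(y,z)$ is paired with $(y',z)$, then subtracting the two equations gives
\[
Q(z)=\frac{F(y)-F(y')}{a\,\bigl(P(y)-P(y')\bigr)}.
\]
There are at most $h^{2s}$ choices of $(y,y')$, and each leaves at most $D$ choices of $z$. So there are at most $Dh^{2s}$ paired solutions.

Since $2s\le n-s$, we conclude that
\[
N^*(\fB)\le D\,(h^{n-s}+h^{2s})\ll h^{n-s+\varepsilon}.\qedhere
\]
\end{proof}

\appendix
\section{Points with a zero coordinate}

This appendix concerns points that the argument of \cite{S} does not count. It is not needed for Theorem~\ref{thm:main} or for Shparlinski's theorem.

The difference $N^0(\fB)=N(\fB)-N^*(\fB)$ counts the solutions of $\sum_i f_i(x_i)=0$ that have a zero coordinate. For the Markoff--Hurwitz equation, clearly $N^0(\fB)\le1$. In general this is a classical additive problem, as noted in \cite{CS}. The following proposition is Hua's lemma \cite[Lemma~2.5]{V}, made uniform in the coefficients. Together with Theorem~\ref{thm:main}, these facts give $N(\fB)\ll h^{n-4+\varepsilon}$ for both the Markoff--Hurwitz and the Dwork hypersurface, in every cube, whenever $n\ge12$.

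\begin{prop}
Suppose that $f_1,\dots,f_n\in\Z[X]$ have degree at most $d$, and that at least nine of them have degree at least $3$. Then $N^0(\fB)\ll_{n,d,\varepsilon}h^{n-4+\varepsilon}$.
\end{prop}

\begin{proof}
We may assume $h\ge2$. Choose a coordinate that is to vanish and eight other indices with $\deg f_i\ge3$, and fix the remaining $n-9$ coordinates. After a translation, it suffices to show that an equation $g_1(x_1)+\dots+g_8(x_8)=c$, with $g_i\in\Z[X]$ and $3\le\deg g_i\le d$, has $O(h^{5+\varepsilon})$ integer solutions in $[1,h]^8$. Write $e(\theta)=\exp(2\pi i\theta)$ and
\[
S(\alpha)=\sum_{x=1}^h e(\alpha g(x)),\qquad T_j(g)=\int_0^1|S(\alpha)|^{2^j}\,d\alpha .
\]
By H\"older's inequality, it is enough to prove $T_3(g)\ll h^{5+\varepsilon}$ for each $g=g_i$.

Now $T_3(g)$ counts the solutions of $g(x_1)+\dots+g(x_4)=g(x_5)+\dots+g(x_8)$ in $[1,h]^8$. Regard each solution as a homogeneous linear equation, with integer coefficients $O(h^d)$, for the coefficient vector of $g$. By Cramer's rule, the space defined by these equations has a basis of integer vectors with entries bounded by $h^{O_d(1)}$. Since $g$ lies in this space, one basis vector is a polynomial of the same degree as $g$. Replacing $g$ by it does not decrease $T_3$. So we may assume that the coefficients of $g$ are bounded by $h^{O_d(1)}$.

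Let $\Delta_tg(x)=g(x+t)-g(x)$. For $j=1,2$, Weyl differencing \cite[Lemma~2.3]{V} gives
\[
|S(\alpha)|^{2^j}\le(2h)^{2^j-j-1}\sum_m c_m\,e(\alpha m).
\]
Here $c_m$ counts the solutions of $\Delta_{t_1}\cdots\Delta_{t_j}g(x)=m$ with all $|t_i|<h$ and with $x$ in a subinterval of $[1,h]$ that depends on the $t_i$. This difference is a multiple of each $t_i$, and it is nonconstant in $x$ when all $t_i\ne0$. Hence $c_0\ll h^j$. Only $|m|\le h^{O_d(1)}$ can occur, so the divisor bound gives $c_m\ll h^\varepsilon$ for $m\ne0$.

The Fourier coefficients of $|S|^{2^j}$ are nonnegative, they sum to $h^{2^j}$, and the constant one is $T_j$. Multiplying the last display by $|S(\alpha)|^{2^j}$ and integrating therefore gives
\[
T_{j+1}\ll h^{2^j-j-1}\bigl(h^jT_j+h^{2^j+\varepsilon}\bigr).
\]
From $T_1\le dh$ we obtain $T_2\ll h^{2+\varepsilon}$, and then $T_3\ll h^{5+\varepsilon}$.
\end{proof}

\end{document}
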